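\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{ques}{Question}
\newtheorem{defi}{Definition}
\newtheorem{lema}{Lemma}
\newtheorem{rema}{Remark}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\bigskip\begin{center}#1\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\LARGE Really perverse periodic solutions of the $N$-body problem which are not homographic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

ABSTRACT. A motion is really perverse if it obeys Newton's equations for two systems of masses having the same sum and the same center of mass. The examples found so far keep a constant shape. We construct, for the Newtonian potential in a Euclidean space of large dimension, really perverse periodic solutions whose shape varies. In them, groups of four bodies with unequal masses follow one another along closed curves at equal time intervals. Moreover, every collision-free arc of solution of the $n$-body problem in $\Rset^3$ can be approximated by really perverse solutions in higher dimension, each body being replaced by a small cluster. The key step of the proof is arithmetic.

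\head{THE PROBLEM AND MOTIVATIONS}

We consider the equations
$$\ddot r_j=\sum_{l\ne j}m_l\,\frac{r_l-r_j}{|r_l-r_j|^3},\qquad m_j>0,\qquad j=1,\ldots,N,$$
in a Euclidean space of any dimension, as in \cite{AC}. The following notion is due to Chenciner \cite{C1}.

\begin{defi} A solution is {\rm really perverse} if it is also a solution for a different system of positive masses, with the same total mass and the same center of mass.
\end{defi}

It arose from the study of {\em choreographies}, the periodic solutions in which all the bodies travel along one closed curve, separated by equal time lags.

\begin{ques}[\cite{C2}]\label{q1} Can the masses of a choreography be unequal?
\end{ques}

A choreography with unequal masses is really perverse, since one may average its masses \cite{C2}. The answer to Question \ref{q1} is negative in the plane for $N\le5$ \cite{C2}, and in every dimension for the logarithmic potential \cite{Ce}. Tibboel \cite{T} treats some cases where the bodies span a space of dimension close to $N$.

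On the other hand, really perverse solutions exist. The first ones appear in \cite{C1}. Bang, Chenciner and Sim\'o \cite{BCS} obtain several planar families, made of concentric regular polygons with some hundreds of bodies. Shibayama \cite{Sh} gives spatial examples with $27\le N\le55$. All of these, and to our knowledge all the examples in the literature, are {\em homographic}: the ratios of the mutual distances are constant.

Homographic examples cannot settle the planar case of Question \ref{q1}, because a planar homographic choreography is a rotating regular polygon, whose masses must be equal \cite{PW}. This leads to

\begin{ques}\label{q2} Is every really perverse solution homographic?
\end{ques}

A positive answer would say that any change of shape reveals the masses, once their sum and their center are known. Our purpose is to show that, when the dimension is left free, {\em the answer to Question \ref{q2} is no}.

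\head{STATEMENT OF RESULTS}

For the Newtonian potential, and in a sufficiently large dimension, we prove that
\begin{itemize}
\item[1)] there is a really perverse central configuration whose bodies all lie on a sphere centered at their center of mass (Theorem \ref{t1});
\item[2)] there is a really perverse periodic solution which is not homographic. Apart from one body, it consists of four-body choreographies, some of which carry unequal masses (Theorem \ref{t2});
\item[3)] every collision-free solution of the $n$-body problem in $\Rset^3$ is, on any compact time interval, a limit of really perverse solutions with an $n$-parameter family of masses (Theorem \ref{t3}).
\end{itemize}

The last two statements are deduced from the first. No numerical computation is needed, but the dimension and the number of bodies are enormous and we do not estimate them. Question \ref{q1} is not answered here, nor is Question \ref{q2} in dimensions $2$ and $3$.

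The configuration of 1) is a union of orthonormal bases and of their opposites, whose relative positions are governed by a graph. In \cite{BCS} a determinant is made to vanish by moving a radius. Here all the radii are equal, and we make it vanish by the choice of the graph. That graph eigenvalues are flexible enough for such a task is suggested by the theorem of Estes \cite{E}: every totally real algebraic integer is one of them. We borrow from Salez's proof of that theorem \cite{Sa} the idea of studying the additive semigroup produced by a recursion on rooted trees. Our numbers need not be algebraic integers, so these results do not apply. We use instead two sorts of vertices, each of which makes up for the denominators of the other.

\head{THE EQUATIONS}

\begin{defi} A {\rm perverse shell} is a finite subset $Q$ of the unit sphere of $\Cset^d=\Rset^{2d}$, with masses $m_q>0$ of sum $1$, real numbers $\mu_q$ not all zero, and a constant $\Lambda$, such that
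$$\sum_q m_q\,q=0,\qquad \sum_q\mu_q\,q=0,\qquad\sum_q\mu_q=0,$$
and, for every $p\in Q$,
$$\sum_{q\ne p}m_q\frac{q-p}{|q-p|^3}=-\Lambda p,\qquad\sum_{q\ne p}\mu_q\frac{q-p}{|q-p|^3}=0 .$$
\end{defi}

Seen from the orthogonal complement of $\Cset^d$, all the bodies of a shell are at the same distance. This is the mechanism of the isosceles problem, and of Roberts's example \cite{R}. It allows a shell to take part in a larger system without being deformed.

Let $E$ be a Euclidean space and $M_1,\ldots,M_n>0$. For $x_j\in E$ and $y_j\in\Cset\setminus\{0\}$, define the $j$-th {\em group} of bodies in $E\times(\Cset^d)^n$ as follows. For each $q\in Q$ it has a body at
$$(x_j;\,0,\ldots,y_j\,q,\ldots,0)\qquad\mbox{with mass}\qquad M_j(m_q+s_j\mu_q),$$
where $y_jq$ occupies the $j$-th factor. The real parameters $s_j$ are small enough for all the masses to be positive. We also allow a group to be a single body of mass $M_j$ at $x_j$. In that case $y_j=0$, and the $j$-th factor and the equation for $y_j$ below are omitted.

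\begin{lema}\label{lred} Let $D_{jl}^2=|x_j-x_l|^2+|y_j|^2+|y_l|^2$. Whatever the $s_j$, the bodies obey Newton's equations as soon as
\begin{equation}\label{red}
\ddot x_j=\sum_{l\ne j}M_l\frac{x_l-x_j}{D_{jl}^3},\qquad
\ddot y_j=-\Bigl(\frac{\Lambda M_j}{|y_j|^3}+\sum_{l\ne j}\frac{M_l}{D_{jl}^3}\Bigr)y_j .
\end{equation}
The total mass and the center of mass do not depend on the $s_j$. Hence, if some group is a shell, every solution of {\rm(\ref{red})} gives a really perverse solution.
\end{lema}

\noindent{\bf Proof.} The $l$-th group has mass $M_l$ and center of mass $(x_l;0)$, for any $s_l$. All its bodies are at distance $D_{jl}$ from any body $r$ of the $j$-th group, $j\ne l$. So together they give $r$ the acceleration $M_l((x_l;0)-r)/D_{jl}^3$. Multiplication by $y_j$ is a similarity of ratio $|y_j|$. Hence the $j$-th group gives its own body of index $q$ the acceleration $-\Lambda M_j\,y_jq/|y_j|^3$, for any $s_j$. \hfill$\Box$

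\medskip

We now reduce the search for a shell to a linear system. Consider the matrices
$$H_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad H_{w+1}=\begin{pmatrix}H_w&I\\I&-H_w\end{pmatrix},$$
used by Huang in \cite{H}. By induction, $H_w$ is symmetric, has entries $0,\pm1$, and satisfies $H_w^2=wI$. It therefore has exactly $w$ non-zero entries in each row and column. The columns of $H_w/\sqrt w$ form an orthonormal basis of $\Rset^{2^w}$, which we call the {\em rotated} basis.

Take a finite set of {\em letters}, each letter $\ell$ having an integer {\em weight} $w_\ell\ge2$, and let $\Rset^d=\bigotimes_\ell\Rset^{2^{w_\ell}}$. A {\em word} is a set $A$ of letters. It defines an orthonormal basis of $\Rset^d$: the tensor product of the rotated bases for $\ell\in A$ and of the standard bases for $\ell\notin A$. Let $P_A$ be the set of the $2d$ vectors of this basis and their opposites. For two words, put
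$$w_{AB}=\prod_{\ell\in A\triangle B}w_\ell ,$$
the product being over the symmetric difference. Each vector of the basis of $A$ has scalar product $\pm w_{AB}^{-1/2}$ with exactly $w_{AB}$ vectors of the basis of $B$, and is orthogonal to the others. In particular, the sets $P_A$ are pairwise disjoint. Define
$$\kappa(1)=\frac1{\sqrt2}-2,\qquad
\kappa(w)=w\Bigl[(1-w^{-1/2})^{-1/2}+(1+w^{-1/2})^{-1/2}-2\Bigr]\quad(w\ge2).$$

\begin{lema}\label{lsys} Suppose that a set $\mathcal W$ of words carries numbers $m_A>0$, and real numbers $\mu_A$ not all zero, such that for all $A\in\mathcal W$
$$(*)\qquad\sum_{B\in\mathcal W}\kappa(w_{AB})\,m_B=\mbox{\rm const},\qquad
\sum_{B\in\mathcal W}\kappa(w_{AB})\,\mu_B=0,\qquad\sum_{B\in\mathcal W}\mu_B=0 .$$
Then there is a perverse shell $Q$ with
\begin{equation}\label{sym}
0<\Lambda<1,\qquad iQ=Q,\qquad m_{iq}=m_q,\qquad\mu_{iq}=-\mu_q .
\end{equation}
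\end{lema}

\noindent{\bf Proof.} We claim that, for $p\in P_A$,
\begin{equation}\label{force}
\sum_{q\in P_B,\ q\ne p}\frac{q-p}{|q-p|^3}=-\frac{2d+\kappa(w_{AB})}{2\sqrt2}\;p .
\end{equation}
Recall that $|q-p|^2=2-2\langle p,q\rangle$. If $A\ne B$, group the terms $q=\pm b$, where $b$ runs over the basis of $B$. Since $|\langle p,b\rangle|$ takes only one non-zero value, $\sum q/|q-p|^3$ is a multiple of $\sum_b\langle p,b\rangle b=p$. If $A=B$, that sum is $-p/8$. In both cases the left side of (\ref{force}) is parallel to $p$. Its scalar product with $p$ is $-\frac12\sum|q-p|^{-1}$, which gives the claim.

Let $P=\bigcup_{A\in\mathcal W}P_A\subset\Rset^d$, and give each point of $P_A$ the numbers $m_A$ and $\mu_A$. Scale the masses so that $P$ has total mass $1/2$. By $(*)$ and (\ref{force}), the masses produce at each $p\in P$ an acceleration $-\Lambda_0p$, with $\Lambda_0$ independent of $p$, and the $\mu$'s produce none. As $|\kappa|<2$ (see the next section), we have $0<\Lambda_0<1/2$.

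Finally take $Q=P\cup iP\subset\Cset^d$, with $m_{ip}=m_p$ and $\mu_{ip}=-\mu_p$. Every point of $P$ is at distance $\sqrt2$ from every point of $iP$. Moreover, $\sum m_pp$, $\sum\mu_pp$ and $\sum\mu_p$ vanish on $P$. So $Q$ is a perverse shell with $\Lambda=\Lambda_0+2^{-5/2}$, and (\ref{sym}) holds. \hfill$\Box$

\head{SOME PROPERTIES OF $\kappa$}

For $w\ge2$ the binomial series gives
$$\kappa(w)=2\sum_{j\ge1}\binom{4j}{2j}\frac{w^{1-j}}{16^{j}}=\frac34+\frac{35}{64\,w}+\cdots$$
Thus $\kappa$ decreases strictly on $[2,\infty)$, with limit $3/4$. One has $\kappa(2)<2$ and $\kappa(9)<0.82$.

Only perfect squares will occur as arguments. For an integer $s\ge3$,
$$\kappa(s^2)=s^2(u+v-2),\qquad u=\sqrt{\frac s{s-1}},\qquad v=\sqrt{\frac s{s+1}} ,$$
so these values lie in fields generated by square roots of positive rationals. Such fields are totally real. We shall need the number
$$\lambda(s)=1+\frac{\kappa(s^2)-\kappa(1)}{\kappa(s^2)-\kappa(s^4)} .$$
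An algebraic number is called {\em $p$-integral} if all its images in $\overline{\Qset}_p$ have absolute value at most $1$. Any given number is $p$-integral for all but finitely many primes $p$.

\begin{lema}\label{llam} Let $s\ge3$ be an integer.
\begin{itemize}
\item[a)] All the conjugates of $\lambda(s)$ are positive.
\item[b)] For each prime $p$ there is an integer $e$ such that $\lambda(s)$ is $p$-integral whenever $s\equiv1$ modulo $p^e$.
\end{itemize}
\end{lema}

\noindent{\bf Proof.} a) An automorphism can only change the signs of the square roots. We have $0<u-v<0.4$ and $2<u+v<2.1$. Hence it either fixes $\kappa(s^2)\in(0,1)$, or moves it into $[-4.1s^2,-1.6s^2]$. The same holds with $s^2$ in place of $s$.

Let $k_0,k_1,k_2$ be the images of $\kappa(1),\kappa(s^2),\kappa(s^4)$, so that $-3<k_0<-1$. We must show that $(k_1-k_0)/(k_1-k_2)>-1$. If neither $\kappa(s^2)$ nor $\kappa(s^4)$ is moved, both differences are positive. If only $\kappa(s^2)$ is moved, both are negative. If $\kappa(s^4)$ is moved, then
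$$k_1-k_2\ge1.6s^4-4.1s^2>10s^2,\qquad |k_1-k_0|\le4.1s^2 .$$

b) Let $s$ tend to $1$ $p$-adically. The following estimates hold uniformly over the embeddings into $\overline{\Qset}_p$. We have $|u|_p\to\infty$, whereas $v^2$ and $s^2/(s^2+1)$ tend to $1/2$. Since
$$\kappa(s^4)=s^4\Bigl(uv+\frac s{\sqrt{s^2+1}}-2\Bigr),$$
we get $\kappa(1)/u=o(1)$, $\kappa(s^2)/u=1+o(1)$ and $\kappa(s^4)/u=v+o(1)$, with $v=\pm1/\sqrt2+o(1)$. Therefore
$$\lambda(s)=1+\frac1{1\mp1/\sqrt2}+o(1)=3\pm\sqrt2+o(1).$$
As $3\pm\sqrt2$ is an algebraic integer, $\lambda(s)$ is $p$-integral for $s$ close enough to $1$. \hfill$\Box$

\medskip

From now on $f=3$. We apply b) to the finitely many primes at which $\lambda(f)$ is not integral, and fix an integer $g\ge3$ such that
\begin{equation}\label{primes}
\mbox{for every prime $p$, at least one of $\lambda(f)$, $\lambda(g)$ is $p$-integral.}
\end{equation}

\head{STUDY OF THE LINEAR SYSTEM}

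\begin{theo}\label{t1} For some $d$ there exists in $\Cset^d$ a perverse shell satisfying {\rm(\ref{sym})}.
\end{theo}

\noindent{\bf Proof.} By Lemma \ref{lsys} it is enough to solve $(*)$. This is done in three steps.

\medskip

\noindent{\bf 1) Three types of words}

\smallskip

We use {\em $X$-letters} of weight $f$, {\em $Y$-letters} of weight $g$, and three more letters $t_X,t_Y,t_J$ of weight $T$. The words will be of three types:
\begin{itemize}
\item an $X$-word consists of $t_X$ and two $X$-letters;
\item a $Y$-word consists of $t_Y$ and two $Y$-letters;
\item a $J$-word consists of $t_J$, two $X$-letters and two $Y$-letters.
\end{itemize}
Suppose that two words share no $X$-letter and no $Y$-letter. Then $\kappa(w_{AB})$ depends only on their types. In the order $X,Y,J$, it is given by the matrix
$$K^0=\begin{pmatrix}
\kappa(f^4)&\kappa(T^2f^2g^2)&\kappa(T^2f^4g^2)\\
\kappa(T^2f^2g^2)&\kappa(g^4)&\kappa(T^2f^2g^4)\\
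\kappa(T^2f^4g^2)&\kappa(T^2f^2g^4)&\kappa(f^4g^4)
\end{pmatrix}.$$
Each shared $X$-letter divides $w_{AB}$ by $f^2$, and each shared $Y$-letter divides it by $g^2$.

Write ${\bf1}=(1,1,1)^{t}$. As $T\to\infty$, the matrix $K^0-\frac34{\bf1}{\bf1}^t$ tends to a diagonal matrix with positive diagonal entries. We fix $T$ so large that
\begin{equation}\label{tag}
K^0-\tfrac34{\bf1}{\bf1}^t\ \mbox{ is invertible and }\ (K^0-\tfrac34{\bf1}{\bf1}^t)^{-1}{\bf1}\ \mbox{ has positive entries.}
\end{equation}
Then we introduce the constants
$$c_X=\kappa(f^2)-\kappa(f^4),\qquad a_X=\kappa(f^4)-\kappa(1)+2c_X,$$
$$b_X=\kappa(T^2f^2g^2)-\kappa(T^2f^4g^2),\qquad a_J=\kappa(f^4g^4)-\kappa(1).$$
Exchanging $f$ and $g$ defines $c_Y,a_Y,b_Y$. All these constants are positive, and they belong to a totally real number field $F_0$. We put
$$\lambda_X=a_X/c_X=\lambda(f),\qquad\lambda_Y=a_Y/c_Y=\lambda(g).$$

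\noindent{\bf 2) From a diagram to a solution of $(*)$}

\smallskip

A {\em diagram} consists of
\begin{itemize}
\item a finite set $V$ of vertices, each with a color, $X$ or $Y$, and an integer $n_u\ge0$;
\item a simple graph on $V$ whose edges $u\sim v$ join vertices of the same color;
\item a set of pairwise disjoint pairs, called {\em bridges}, each made of an $X$-vertex and a $Y$-vertex.
\end{itemize}
We attach a real unknown $\psi_u$ to each vertex and a real unknown $\nu$ to each bridge. Let $\nu_u$ be the unknown of the bridge containing $u$, or $0$ if there is none. Let $a_u,b_u,c_u$ be the constants of the color of $u$, and set
$$S_u=n_u\psi_u+\sum_{v\sim u}(\psi_u+\psi_v).$$
The equations of the diagram are
\begin{align}
a_u\psi_u&=c_uS_u+b_u\nu_u&&\mbox{for each vertex $u$,}\label{vert}\\
a_J\,\nu&=2b_XS_u+2b_YS_v&&\mbox{for each bridge $(u,v)$, with $u$ of color $X$.}\label{brid}
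\end{align}

\begin{lema}\label{llift} If the equations of some diagram have a solution in which the $S_u$ are not all zero, then $(*)$ has a solution.
\end{lema}

\noindent{\bf Proof of Lemma \ref{llift}.} Adding isolated vertices with $n_u=\psi_u=0$, we may assume that the two colors have the same number of vertices. We match the vertices which are not on a bridge into $X$--$Y$ pairs, called {\em false bridges}. Fix an integer $\Delta\ge1$ with $\Delta\ge\deg u+2n_u$ for all $u$.

For $k$ large, let $G=\Zset_3\times\Zset_2^k$, and let $\chi$ be a character of $G$ of order $6$. Choose two elements $h^+,h^-$ of order two with $\chi(h^\pm)=\pm1$. For each $u$ choose a subset $C_u=-C_u$ of $G\setminus\{0,h^+,h^-\}$ made of
\begin{itemize}
\item $n_u$ pairs $\pm\delta$ with $\chi(\delta)=e^{2\pi i/3}$;
\item $\Delta-\deg u-2n_u$ elements $\delta$ of order two with $\chi(\delta)=-1$.
\end{itemize}
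Then
\begin{equation}\label{cay}
\sum_{\delta\in C_u}(1+\chi(\delta))=n_u .
\end{equation}

The $X$-letters and $Y$-letters are the pairs $(u,\gamma)\in V\times G$, with the color of $u$. Join $(u,\gamma)$ to $(v,\gamma)$ when $u\sim v$, and to $(u,\gamma+\delta)$ when $\delta\in C_u$. This is a simple graph, regular of degree $\Delta$. Its edges, completed by $t_X$ or $t_Y$, are our $X$-words and $Y$-words. Our $J$-words are the sets
$$\{t_J,\ (u,\gamma),\ (u,\gamma+h),\ (v,\gamma),\ (v,\gamma+h)\},$$
where either $(u,v)$ is a bridge and $h=h^+$, or $(u,v)$ is a false bridge and $h=h^-$. Every letter $\ell\in V\times G$ lies in exactly one $J$-word $J(\ell)$, and no edge has both ends in the same $J$-word.

Consequently, an $X$-word shares one $X$-letter with $2(\Delta-1)$ other $X$-words and with two $J$-words. The same is true for $Y$-words. A $J$-word shares one letter of $V\times G$ with $2\Delta$ words of type $X$ and with $2\Delta$ words of type $Y$. No other two distinct words share a letter of $V\times G$.

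\smallskip

{\em The masses.} Distribute a total $z_\theta$ evenly among the words of type $\theta\in\{X,Y,J\}$. By the count just made, $\sum_B\kappa(w_{AB})m_B$ depends only on the type of $A$. It is the corresponding entry of $Kz$, for some $3\times3$ matrix $K$. There are at least $|G|/2$ words of each type, and $\Delta$ does not depend on $k$. Hence $K\to K^0$ as $k\to\infty$. By (\ref{tag}), for large $k$ there is a positive vector $z$ with $(K-\frac34{\bf1}{\bf1}^t)z={\bf1}$. The three entries of $Kz$ are then equal, which is the first condition of $(*)$.

\smallskip

{\em The numbers $\mu$.} We first allow complex values. Put $\Psi_{(u,\gamma)}=\psi_u\chi(\gamma)$. To the word defined by an edge $\{\ell,\ell'\}$ we give $\mu=\Psi_\ell+\Psi_{\ell'}$. To the $J$-word displayed above we give $\mu=\nu\chi(\gamma)$ if it comes from a bridge, and $\mu=0$ if it comes from a false bridge.

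Let $\Sigma_\ell$ be the sum of $\mu$ over the edges at $\ell$. For $\ell=(u,\gamma)$, formula (\ref{cay}) and the definitions give
$$\Sigma_\ell=S_u\chi(\gamma),\qquad\mu_{J(\ell)}=\nu_u\chi(\gamma).$$
Since $\sum_\gamma\chi(\gamma)=0$, the sum of $\mu$ over the words of each type vanishes. This gives the last condition of $(*)$. It also allows us, in $\sum_B\kappa(w_{AB})\mu_B$, to subtract from each coefficient the corresponding entry of $K^0$. Only $A$ and the words sharing a letter of $V\times G$ with it then remain.

If $A$ is the $X$-word of the edge $\{\ell,\ell'\}$, we obtain
\begin{align*}
&(\kappa(1)-\kappa(f^4))\mu_A+c_X(\Sigma_\ell+\Sigma_{\ell'}-2\mu_A)+b_X(\mu_{J(\ell)}+\mu_{J(\ell')})\\
&\qquad=(-a_X\Psi_\ell+c_X\Sigma_\ell+b_X\mu_{J(\ell)})+(-a_X\Psi_{\ell'}+c_X\Sigma_{\ell'}+b_X\mu_{J(\ell')}),
\end{align*}
and both brackets vanish by (\ref{vert}). The $Y$-words are treated in the same way. If $A$ is a $J$-word, we obtain
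$$-a_J\mu_A+(b_XS_u+b_YS_v)\,\chi(\gamma)\,(1+\chi(h)).$$
For a bridge this vanishes by (\ref{brid}). For a false bridge it vanishes because $\mu_A=0$ and $\chi(h)=-1$.

The system $(*)$ is real, so the real part of $\mu$ also satisfies it. That real part is not zero, since $\Sigma_{(u,0)}=S_u$ is real and non-zero for some $u$. \hfill$\Box$

\medskip

\noindent{\bf 3) Existence of a diagram}

\smallskip

Consider a diagram with a distinguished vertex $o$, the {\em root}, which is not on a bridge. Suppose that all its equations hold, except perhaps (\ref{vert}) at $o$, and that $\psi_o=1$. We then call $S_o$ a {\em load}. Let $L_X$ and $L_Y$ be the sets of loads belonging to $F_0$, for roots of color $X$ and $Y$ respectively.

The missing equation reads $S_o=\lambda_X$ or $S_o=\lambda_Y$, and these numbers are not zero. By Lemma \ref{llift}, it remains to prove that
\begin{equation}\label{goal}
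\lambda_X\in L_X\qquad\mbox{or}\qquad\lambda_Y\in L_Y .
\end{equation}
Here are four ways of producing elements of $L_X$. The same constructions apply with the colors exchanged.

\begin{itemize}
\item A single vertex has load $n_o$. So $L_X$ contains the integers $\ge0$.

\item Identify the roots of two diagrams, adding their integers $n_o$. The loads add up, so $L_X$ is stable under addition.

\item Take a diagram with root $u$ and load $x\in L_X$, $x\ne\lambda_X-1$. Join $u$ by an edge to a new root $o$ with $n_o=0$ and $\psi_o=1$. Multiply the old unknowns by $1/(\lambda_X-1-x)$. Then $S_u=(x+1)\psi_u+1=\lambda_X\psi_u$, so (\ref{vert}) holds at $u$. The new load is
$$\Phi_X(x)=1+\frac1{\lambda_X-1-x}.$$

\item Take a diagram with root $v$ and load $y\in L_Y$. Add two $X$-vertices $u,o$ with $n_u=n_o=0$, a bridge $(u,v)$, and an edge $u\sim o$. Put
$$\nu=2b_X\Bigl(a_J-\frac{2b_Y^2\,y}{a_Y-c_Yy}\Bigr)^{-1},\qquad
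\psi_u=\frac{c_X+b_X\nu}{a_X},\qquad\psi_o=1-\psi_u,$$
and multiply the old unknowns by $b_Y\nu/(a_Y-c_Yy)$. Then $S_u=S_o=1$ and $S_v=y\psi_v$. The equations at $u$, at $v$ and on the new bridge are satisfied. After dividing everything by $\psi_o$, the new root $o$ has load $1/(1-\psi_u)$. At most three values of $y$ must be excluded. As all the constants are non-zero, this load is an invertible homographic function of $y$, with coefficients in $F_0$.
\end{itemize}

In view of Lemma \ref{llam} a) and of (\ref{primes}), the following statement implies (\ref{goal}), and so completes the proof of Theorem \ref{t1}.

\begin{lema}\label{larith} Let $F_0$ be a totally real number field, and let $\lambda_X,\lambda_Y\in F_0$ have only positive conjugates. Assume that, for each prime $p$, at least one of them is $p$-integral. Let $L_X,L_Y\subset F_0$ contain $0$ and $1$ and be stable under addition. Assume moreover that
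\begin{itemize}
\item[i)] for $\theta=X,Y$, the map $\Phi_\theta(x)=1+1/(\lambda_\theta-1-x)$ sends $L_\theta\setminus\{\lambda_\theta-1\}$ into $L_\theta$;
\item[ii)] some invertible homography sends all but finitely many elements of $L_Y$ into $L_X$, and another one does the same from $L_X$ into $L_Y$.
\end{itemize}
Then $\lambda_X\in L_X$ or $\lambda_Y\in L_Y$.
\end{lema}

\noindent{\bf Proof of Lemma \ref{larith}.} Suppose not. We write $L,\lambda,\Phi$ for either color. Then $\lambda$ is not an integer, and $\lambda-1\notin L$. So $\Phi$ maps all of $L$ into $L$.

\smallskip

{\em The two sets generate the same field.} Let $F_X,F_Y$ be the fields they generate. The first homography in ii) sends three distinct integers into $F_X$. It is therefore defined over $F_X$, and so is its inverse. Hence all but finitely many elements of $L_Y$ lie in $F_X$. Replacing $y$ by $y+n$, with $n$ a large integer, we see that all of them do. By symmetry $F_X=F_Y$. We call this field $F$, and its ring of integers $\cO$. It contains $\Phi(0)$, hence $\lambda$.

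\smallskip

{\em $L$ is a group and contains $j\cO$ for some integer $j\ge1$.} View $F$ inside $F\otimes\Rset$, whose coordinates are the embeddings $\sigma:F\to\Rset$. We first show that the convex cone generated by $L$ is the whole of $F\otimes\Rset$.

Fix $\sigma$, and let $n\ge0$ be the integer part of $\sigma\lambda$. Then $-1<\sigma\lambda-1-n<0$, so $\sigma\Phi(n)<0$. If $F=\Qset$, this is enough.

Otherwise, note that any two distinct embeddings differ on some element of $L$. Take a combination of these finitely many elements and of $\Phi(n)$, with positive integer coefficients. Choose the coefficients outside finitely many hyperplanes, that of $\Phi(n)$ being much larger than the others. We get $x\in L$ with pairwise distinct conjugates and $\sigma x<0$.

Since $\sigma x$ is negative and irrational, there are integers $k\to\infty$ and $n_k\ge0$ such that $x_k=kx+n_k\in L$ satisfies $\sigma x_k\to\sigma\lambda-1$. The side from which this limit is approached can be prescribed. For $\tau\ne\sigma$,
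$$|\tau x_k|=k\,|\tau x-\sigma x|+O(1)\to\infty .$$
Thus the coordinate $\sigma$ of $\Phi(x_k)$ tends to $+\infty$ or to $-\infty$, as we wish, while the other coordinates tend to $1$. The closure of the cone therefore contains every coordinate axis. Being convex and dense, the cone is the whole space.

By Carath\'eodory's theorem, any $z\in F$ is a non-negative combination of linearly independent elements of $L$. The coefficients are necessarily rational, so $jz\in L$ for some integer $j\ge1$. For $x\in L$ and $z=-x$, this gives $-x=(j-1)x+(-jx)\in L$. So $L$ is a group. Letting $z$ run over a basis of $\cO$ gives the other assertion.

\smallskip

{\em If $\lambda$ is $p$-integral, $L$ is dense in $F_p=F\otimes\Qset_p$.} Recall that $F_p$ is the product of the completions of $F$ at the places above $p$. Let $\cO_p=\cO\otimes\Zset_p$, and let $\overline L$ be the closure of $L$ in $F_p$. It is a subgroup containing $j\cO_p$, hence a neighborhood of $0$. The homography $\Phi$ has matrix
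$$\begin{pmatrix}-1&\lambda\\-1&\lambda-1\end{pmatrix}\in SL_2(\cO_p).$$
This group is compact, so a sequence of positive powers of the matrix converges to its inverse. Now $\Phi(\infty)=1$, so $\Phi^k(\infty)\in L$ for all $k\ge1$. Since $\Phi^{-1}(\infty)=\lambda-1$, we conclude that $\lambda-1\in\overline L$.

Let $\xi\in\overline L$ be invertible in $F_p$. Then $\lambda-1-\xi\in\overline L$, and $\Phi$ is continuous at this point, with value $1+1/\xi$. Hence $1/\xi\in\overline L$. Applying this to all small invertible $\xi$, we see that $\overline L$ contains every element whose components are all large enough. Any element of $F_p$ is a difference of two such elements, so $\overline L=F_p$.

\smallskip

{\em Conclusion.} Let $p$ be any prime. If $\lambda_X$ is $p$-integral, $L_X$ is dense in $F_p$. If not, $\lambda_Y$ is $p$-integral and $L_Y$ is dense in $F_p$. A homography defined over $F$ is a homeomorphism between two dense open subsets of $F_p$. So, by ii), $L_X$ is dense in $F_p$ in this case too.

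Choose $j$ with $j\cO\subset L_X$. The torsion group $F/j\cO$ is the direct sum of its primary components $F_p/j\cO_p$. Its subgroup $L_X/j\cO$ is likewise the sum of its own primary components. By density it projects onto each $F_p/j\cO_p$. Therefore $L_X=F$, and in particular $\lambda_X\in L_X$, a contradiction. \hfill$\Box$

\begin{rema} With a single color, $\lambda$ would be an eigenvalue of an integer matrix, hence an algebraic integer. This is why two weights $f$ and $g$ are used.
\end{rema}

\head{STUDY OF THE MOTIONS}

In this section $Q\subset\Cset^d$ is a shell given by Theorem \ref{t1}.

\medskip

\noindent{\bf 1) One shell and one body}

\begin{theo}\label{t2} For $N=|Q|+1$, the Newtonian $N$-body problem in $\Rset^{2d+1}$ has a periodic solution which is really perverse and not homographic. One body oscillates on a line. The others split into sets of four, and the bodies of each set describe the same closed curve, with time lags of a quarter of the period. For every small $s$ the motion is a solution with the masses
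$$m_q+s\mu_q,\quad m_q-s\mu_q,\quad m_q+s\mu_q,\quad m_q-s\mu_q$$
along the curve of the set $\{q,iq,-q,-iq\}$. On some of the curves $\mu_q\ne0$.
\end{theo}

\noindent{\bf Proof.} We apply Lemma \ref{lred} with $E=\Rset$, a shell of mass $M_1=1$ and a single body of mass $M_2=m\in[1,2]$. Fix the center of mass at the origin, and write $z=x_2-x_1$ and $y_1=re^{i\varphi}$. Choose the angular momentum $r^2\dot\varphi=\omega$, where
$$\omega=\sqrt{\Lambda+m},\qquad\Omega=\sqrt{1+m}.$$
By (\ref{sym}), $0<\omega<\Omega$. With $z=\eps\zeta$ and $D^2=r^2+\eps^2\zeta^2$, the system (\ref{red}) becomes
$$\ddot r=\frac{\omega^2}{r^3}-\frac{\Lambda}{r^2}-\frac{m\,r}{D^3},\qquad\ddot\zeta=-\frac{\Omega^2\zeta}{D^3}.$$

We follow the usual construction of symmetric Lyapunov orbits. Start from $r=r_0$, $\dot r=0$, $\zeta=0$, $\dot\zeta=1$, and look for a time $\tau$ at which $\dot r=\dot\zeta=0$. For $\eps=0$ a solution is $r_0=1$, $\tau=\pi/(2\Omega)$, with $r\equiv1$ and $\zeta=\Omega^{-1}\sin\Omega t$. The radial oscillations about $r=1$ have frequency $\omega$. So the Jacobian matrix of $(\dot r(\tau),\dot\zeta(\tau))$ with respect to $(r_0,\tau)$ is
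$$\begin{pmatrix}-\omega\sin\omega\tau&0\\ \ast&-\Omega\end{pmatrix}.$$
It is invertible because $0<\omega\tau<\pi/2$. The implicit function theorem gives $r_0$ and $\tau$ as continuous functions of $(\eps,m)$, for $\eps$ small and $m\in[1,2]$.

By uniqueness of solutions, $r$ is even and $\zeta$ is odd about $t=0$, and both are even about $t=\tau$. Hence they have period $4\tau$. During one such period $\varphi$ increases by an angle $\Theta(\eps,m)$, which is continuous in $(\eps,m)$, and
$$\Theta(0,m)=2\pi\sqrt{\frac{\Lambda+m}{1+m}} .$$
This is strictly increasing in $m$, since $\Lambda<1$. For a fixed small $\eps>0$, the values of $\Theta(\eps,\cdot)$ therefore fill an interval. We choose $m$ so that $\Theta=2\pi a/(4b)$, with $a,b$ positive integers and $a$ odd.

After the time $t_0=4\tau b$, the functions $x_1,x_2$ are unchanged and $y_1$ is multiplied by $\pm i$. So the motion has period $4t_0$, and the body $q$ is at time $t+t_0$ where the body $\pm iq$ was at time $t$. The statement on the masses follows from (\ref{sym}), and the solution is really perverse by Lemma \ref{lred}.

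Finally, the distance from the single body to any body of the shell is $D$, and the diameter of the shell is $2r$. The ratio $D/r=\sqrt{1+z^2/r^2}$ is not constant, since $z(0)=0$ and $\dot z(0)\ne0$. \hfill$\Box$

\medskip

\noindent{\bf 2) Several small shells}

\begin{theo}\label{t3} Let $x^0(t)$, $0\le t\le t_1$, be a collision-free solution of the $n$-body problem in $\Rset^3$, with masses $M_1,\ldots,M_n$, and let $\eps>0$. There is a really perverse solution with $n|Q|$ bodies in $\Rset^3\times(\Cset^d)^n$, defined on $[0,t_1]$, with the following properties. Its bodies form $n$ groups. The $j$-th group has mass $M_j$ and stays within distance $\eps$ of $(x_j^0(t);0)$. The motion is a solution for an $n$-parameter family of masses, all with the same sum and the same center of mass.
\end{theo}

\noindent{\bf Proof.} We apply Lemma \ref{lred} with $E=\Rset^3$ and $n$ shells. Give $x$ the initial position and velocity of $x^0$. For small $h>0$, take
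$$y_j(0)=h,\qquad\dot y_j(0)=i\sqrt{\Lambda M_j/h}.$$
The Kepler energy $e_j=\frac12|\dot y_j|^2-\Lambda M_j/|y_j|$ has initial value $-\Lambda M_j/(2h)$. Let $\delta>0$ be less than a third of the least mutual distance along $x^0$. Consider the largest initial subinterval of $[0,t_1]$ on which the solution exists and, for all $j$,
\begin{equation}\label{boot}
|x_j-x_j^0|\le\delta,\qquad e_j\le-\Lambda M_j/(3h).
\end{equation}

On this interval $|y_j|\le3h$ and $|\dot y_j|^2\le2\Lambda M_j/|y_j|$. The angular momentum of $y_j$ keeps the value $\sqrt{\Lambda M_jh}$, so the last inequality gives $|y_j|\ge h/2$. The distances $D_{jl}$ are at least $\delta$. Hence
$$|\dot e_j|\le|y_j|\,|\dot y_j|\sum_{l\ne j}\frac{M_l}{D_{jl}^3}=O(\sqrt h).$$
The equations for $x$ differ from Newton's by $O(h^2)$, and Gronwall's lemma gives $x-x^0=O(h^2)$.

Thus, for small $h$, the solution stays in a compact set free of collisions, and neither inequality in (\ref{boot}) becomes an equality. The interval is therefore all of $[0,t_1]$, and each body of the $j$-th group is within $O(h)$ of $(x_j^0;0)$. The parameters are the $s_j$ of Lemma \ref{lred}. \hfill$\Box$

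\medskip

If $x^0$ is not homographic, neither are these solutions for small $\eps$. So no sequence of shapes which $n$ bodies can run through in finite time is excluded, to any given accuracy, for the clusters of a really perverse motion.

\head{OTHER HOMOGENEOUS POTENTIALS}

The definition of a shell and Lemma \ref{lred} extend to the potential $r^{-\alpha}$, with the exponent $3$ replaced by $\alpha+2$. When $\alpha$ is allowed to vary, a shell is much easier to find.

Take two regular octagons on the unit circles of the two coordinate axes of $\Cset^2$. Give them equal masses, with $\mu=1$ on one octagon and $\mu=-1$ on the other. This is a perverse shell exactly when
$$\sum_{l=1}^{7}\Bigl(2\sin\frac{\pi l}8\Bigr)^{-\alpha}=8\cdot2^{-\alpha/2}.$$
For $\alpha=1$ the two sides are $5.609\ldots$ and $5.656\ldots$, and for $\alpha=2$ they are $21/4$ and $4$. So there is a root between $1$ and $2$; numerically it is close to $1.04$.

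For this exponent, add one body on an axis orthogonal to $\Cset^2$, and let it cross the center of the shell with non-zero velocity. We obtain really perverse solutions of the $17$-body problem in $\Rset^5$ which are not homographic.

The Newtonian exponent narrowly misses this example. It would be interesting to know the least dimension in which it admits a perverse shell.

\begin{thebibliography}{BCS}

\bibitem[AC]{AC} A. Albouy, A. Chenciner, Le probl\`eme des $n$ corps et les distances mutuelles, {\em Invent. Math.} 131 (1998), 151--184.

\bibitem[BCS]{BCS} D. Bang, A. Chenciner, C. Sim\'o, Really perverse periodic solutions of the planar $N$-body problem, {\em Celestial Mech. Dynam. Astronom.} 137 (2025), Paper No. 26; arXiv:2503.08374.

\bibitem[Ce]{Ce} M. Celli, Sur les distances mutuelles d'une chor\'egraphie \`a masses distinctes, {\em C. R. Math. Acad. Sci. Paris} 337 (2003), 715--720.

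\bibitem[C1]{C1} A. Chenciner, Perverse solutions of the planar $n$-body problem, {\em Ast\'erisque} 286 (2003), 249--256.

\bibitem[C2]{C2} A. Chenciner, Are there perverse choreographies?, in {\em New Advances in Celestial Mechanics and Hamiltonian Systems}, Kluwer/Plenum, New York, 2004, 63--76.

\bibitem[E]{E} D. R. Estes, Eigenvalues of symmetric integer matrices, {\em J. Number Theory} 42 (1992), 292--296.

\bibitem[H]{H} H. Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, {\em Ann. of Math.} 190 (2019), 949--955.

\bibitem[PW]{PW} L. M. Perko, E. L. Walter, Regular polygon solutions of the $N$-body problem, {\em Proc. Amer. Math. Soc.} 94 (1985), 301--309.

\bibitem[R]{R} G. E. Roberts, A continuum of relative equilibria in the five-body problem, {\em Physica D} 127 (1999), 141--145.

\bibitem[Sa]{Sa} J. Salez, Every totally real algebraic integer is a tree eigenvalue, {\em J. Combin. Theory Ser. B} 111 (2015), 249--256; arXiv:1302.4423.

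\bibitem[Sh]{Sh} M. Shibayama, Existence of really perverse central configurations in the spatial $N$-body problem, arXiv:2601.10760 (2026).

\bibitem[T]{T} P. Tibboel, Equal masses results for choreographies $n$-body problems, arXiv:2003.10694 (2020).

\end{thebibliography}

\end{document}
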